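\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\gs}{\boldsymbol{\gamma}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\qs}{\mathbf{q}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\us}{\mathbf{u}}
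\newcommand{\vs}{\mathbf{v}}
\renewcommand{\d}{\partial}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spin}{Spin}

\title[The connected sum formula for $\iota_K$]{A short proof of the connected sum formula for involutive knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, three-dimensional proof of Zemke's formula for the conjugation map on the knot Floer complex of a connected sum. We place four basepoints on the connected sum, and show that the tensor product of the complexes of the summands is the kernel of a basepoint action. The formula follows by comparing the decompositions $K_1\# K_2$ and $(K_1\# K_2)\# O$, where $O$ is the unknot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology was defined by Ozsv\'ath and Szab\'o \cite{OSKnots} and by Rasmussen \cite{Ras}. It assigns to a doubly based knot $\bK$ in a closed, oriented 3-manifold $Y$, and to a $\Spin^c$ structure $\frs$, a $\mathbb{Z}\oplus\mathbb{Z}$-filtered complex $\cCFL^\infty(Y,\bK,\frs)$ over the ring
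\[
\cR=\bF_2[U,V,U^{-1},V^{-1}].
\]
When the knot is null-homologous and $\frs$ is self-conjugate, Hendricks and Manolescu \cite{HM} equip this complex with a homotopy automorphism $\iota_K$. It interchanges $U$ and $V$, and is obtained by conjugating a Heegaard diagram and then rotating the knot halfway along itself.

The complex of a connected sum is the tensor product of the complexes of the summands \cite{OSKnots}. Zemke \cite{ZemSum} discovered that $\iota_{K_1\# K_2}$ differs from the tensor product of $\iota_{K_1}$ and $\iota_{K_2}$ by a correction term, which he computed using the link Floer TQFT. The purpose of this paper is to give a simpler proof of his formula.

\subsection{The formula}
Write $\Phi_i$ and $\Psi_i$ for the derivatives, with respect to $U$ and $V$, of the matrix of the differential of $\cCFL^\infty(Y_i,\bK_i,\frs_i)$. As in \cite{ZemSum}, we write $f|g$ for the tensor product of two maps.

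\begin{thm}[Zemke]\label{thm:main}
For $i=1,2$, let $\bK_i$ be a doubly based, null-homologous knot in $Y_i$, and let $\frs_i\in\Spin^c(Y_i)$ be self-conjugate. Give $\bK_1\#\bK_2$ two basepoints. There are filtered, $\cR$-equivariant chain homotopy equivalences
\[
G_1,G_2\colon \cCFL^\infty(Y_1,\bK_1,\frs_1)\otimes_{\cR}\cCFL^\infty(Y_2,\bK_2,\frs_2)\to\cCFL^\infty(Y_1\# Y_2,\bK_1\#\bK_2,\frs_1\#\frs_2)
\]
such that, up to skew-filtered, skew-equivariant chain homotopy,
\begin{align*}
\iota_{K_1\# K_2}\,G_1&\simeq G_1\,(\id|\id+\Phi_1|\Psi_2)(\iota_{K_1}|\iota_{K_2}),\\
\iota_{K_1\# K_2}\,G_2&\simeq G_2\,(\id|\id+\Psi_1|\Phi_2)(\iota_{K_1}|\iota_{K_2}).
\end{align*}
\end{thm}

\subsection{Knots with four basepoints}
Let $P$ be the complex of $K_1\# K_2$ with four basepoints. It carries a conjugation map $j$, defined using a quarter turn, and the action $a$ of a type-$\ws$ basepoint. We will construct a map $k$ from the tensor product to $P$ which is a kernel of $a$ in the homotopy category, and which satisfies
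\[
(aj)\,k\simeq k\,(\id|\id+\Phi_1|\Psi_2)(\iota_{K_1}|\iota_{K_2}).
\]
The triple $(P,a,j)$ does not depend on how the knot was written as a connected sum. Writing it as the sum of itself and the unknot gives a second kernel, on which $aj$ acts as $\iota_{K_1\# K_2}$. Since kernels are unique, the theorem follows.

The geometric input is a single Heegaard diagram. It represents the split link $K_1\cup K_2$, and it represents $K_1\# K_2$ once two basepoints are switched across an intersection point. On this diagram a band map just multiplies generators by $1$ or $V$. That description is visibly invariant under conjugation, and it also yields the K\"unneth decomposition of $P$.

\subsection{Relation to earlier work}
The proof in \cite{ZemSum} is the only one we know of. It starts from the invariance theorem and composition law for decorated link cobordisms \cite{ZemTQFT}. It then establishes conjugation invariance of that TQFT, a bypass relation, a cobordism description of $\Phi$ and $\Psi$, and formulas for surgery on link cobordisms along 0-spheres and 1-spheres. The same method has been applied to symmetric knots \cite{DMS, Mal}.

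We use none of these results, and we need neither quasi-stabilization maps nor the K\"unneth theorem. Beyond the basic theory of holomorphic disks and triangles, we assume that link Floer complexes are natural, and that the 1-handle maps and band maps are well defined. These facts are stated as (N), (H) and (B) in Section~\ref{sec:background}.

Several ideas are borrowed. Building the K\"unneth map from a 1-handle and a band is Zemke's idea \cite{ZemSum}. The relations in Lemma~\ref{lem:commutators} are also his \cite[Section~9]{ZemTQFT}, and are an algebraic counterpart of the bypass relation; we include their short proof. Proposition~\ref{prop:switch} takes the place of his comparison between $\alpha$-bands and $\beta$-bands \cite[Proposition~9.10]{ZemTQFT}. Switching two basepoints across an intersection point is the saddle move of grid homology, due to Sarkar \cite{SarTau}; see also \cite[Chapter~8]{OSS}. The basepoint actions and their formal properties come from \cite{SarMoving, ZemQuasi}, and kernels of basepoint actions were used to remove extra basepoints in \cite{BVV}.

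\subsection{Organization}
Section~\ref{sec:background} collects the background. In Section~\ref{sec:diagram} we describe the diagram and compute the band map on it. In Section~\ref{sec:four} we study the connected sum with four basepoints, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{Background on link Floer homology}\label{sec:background}

In this section we fix notation and state the results that we assume.

\subsection{The complexes}
A \emph{based link} $\bL=(L,\ws,\zs)$ is an oriented link with basepoints of types $\ws$ and $\zs$, which alternate along each component. All of our link components are null-homologous. All $\Spin^c$ structures are self-conjugate, and we drop them from the notation. Under these hypotheses, the admissibility of a diagram and the $\Spin^c$ structure of a generator can be read from either collection of basepoints alone. Our convention is that $L$ enters the $\beta$-handlebody at the type-$\zs$ basepoints.

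An admissible diagram for $\bL$ determines a finitely generated free module $\widetilde C(\bL)$ over the polynomial ring with one variable $X_x$ for each basepoint $x$. Its differential counts holomorphic disks $\phi$ with weight $\prod_x X_x^{n_x(\phi)}$; see \cite{OSLinks} and \cite[Section~3]{ZemTQFT}. By \cite[Lemma~2.1]{ZemQuasi},
\begin{equation}\label{eq:curvature}
\d^2=\omega\cdot\id,\qquad \omega=\sum_x X_xX_{x^+},
\end{equation}
where $x^+$ is the basepoint following $x$ on $L$.

To \emph{specialize} means to set the type-$\ws$ variables equal to $U$ and the type-$\zs$ variables equal to $V$. This turns $\widetilde C(\bL)$ into a chain complex $C(\bL)$ over $R=\bF_2[U,V]$. It has a relative bigrading $(\gr_\ws,\gr_\zs)$ in which $\d$, $U$ and $V$ have degrees $(-1,-1)$, $(-2,0)$ and $(0,-2)$.

Inverting $U$ and $V$ in $C(\bL)$ gives $\cCFL^\infty$. It turns $R$-linear maps into filtered, equivariant maps, and \emph{skew-linear} maps (those which interchange $U$ and $V$) into skew-filtered, skew-equivariant maps. It therefore suffices to work over $R$. The symbol $\simeq$ denotes chain homotopy through linear or skew-linear maps, as appropriate.

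We use naturality in the following form \cite{JTZ}, \cite[Proposition~3.5]{ZemTQFT}.

\begin{itemize}
\item[(N)] The complexes $\widetilde C(\bL)$ of different diagrams are related by transition maps, which are canonical up to homotopy. For an isotopy of the $\bs$ curves, the transition map counts triangles with a corner at the top generator. Diffeomorphisms of based links induce maps, and isotopic diffeomorphisms induce homotopic maps.
\end{itemize}

By isotopy extension, a path of based links then induces a map which depends only on the homotopy class of the path. If the path avoids the compressing disks of a diagram, and only slides the basepoints within their regions, this map is the identity on generators.

\subsection{The basepoint actions}
For a basepoint $x$, let $A_x\colon C(\bL)\to C(\bL)$ be the result of differentiating the matrix of $\d$ with respect to $X_x$ and then specializing. We write $\Phi_x$ or $\Psi_x$ for $A_x$ when $x$ has type $\ws$ or $\zs$, respectively.

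Replace $X_x$ by $X_x+\epsilon$ in \eqref{eq:curvature}, and specialize. The right side becomes zero. The coefficient of $\epsilon$ on the left shows that $A_x$ is a chain map, and the coefficient of $\epsilon^2$ shows that
\begin{equation}\label{eq:square}
A_x^2\simeq0.
\end{equation}
If $f$ is a chain map between unspecialized complexes, then differentiating $\d f=f\d$ gives $A_xf\simeq fA_x$. In particular $A_x$ commutes with transition maps, up to homotopy.

\subsection{Conjugation}
Let $\bar\bL$ denote $\bL$ with the types of its basepoints exchanged. If $\cH=(\Sigma,\as,\bs,\ws,\zs)$ is a diagram for $\bL$, then $\bar\cH=(-\Sigma,\bs,\as,\zs,\ws)$ is a diagram for $\bar\bL$. The two diagrams have the same generators and holomorphic disks. Identifying the generators gives a skew-linear isomorphism $\eta\colon C(\bL)\to C(\bar\bL)$, which commutes with transition maps up to homotopy.

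Let $\tau\colon C(\bar\bL)\to C(\bL)$ be induced by sliding each basepoint $x$ forward along $L$ to $x^+$, and put
\[
\iota_{\bL}=\tau\circ\eta.
\]
For a doubly based knot this is the map $\iota_K$ of \cite{HM}. (In \cite{ZemSum} the exchange of $U$ and $V$ is assigned to $\tau$ rather than $\eta$; the composite is the same.) The map $\iota_\bL$ commutes with diffeomorphisms. Since $\eta$ commutes with $A_x$, and $\tau$ carries $x$ to $x^+$, we have
\begin{equation}\label{eq:next}
\iota_{\bL}\,A_x\simeq A_{x^+}\,\iota_{\bL}.
\end{equation}

\subsection{The 1-handle map}
Let $\bK_i=(K_i,p_i,q_i)$ be a doubly based knot in $Y_i$, with $p_i$ of type $\ws$ and $q_i$ of type $\zs$. Form $Y=Y_1\# Y_2$ using balls disjoint from the knots. From now on, $\bL$ denotes the split link $\bK_1\cup\bK_2$ in $Y$, and we write $\ps=\{p_1,p_2\}$ and $\qs=\{q_1,q_2\}$.

Take diagrams for $\bK_1$ and $\bK_2$ whose surfaces meet these balls in disks disjoint from the curves. Join the surfaces by a tube. Add two core curves $\alpha_0$ and $\beta_0$ of the tube which intersect in two points $\theta^\pm$, labeled so that the two bigons between them run from $\theta^+$ to $\theta^-$. The result is a diagram for $\bL$. We use the following \cite[Section~5]{ZemTQFT}.

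\begin{itemize}
\item[(H)] For sufficiently stretched almost complex structures, the map
\[
F_1\colon C(\bK_1)\otimes_RC(\bK_2)\to C(\bL),\qquad \xs_1\otimes\xs_2\mapsto\xs_1\times\theta^+\times\xs_2,
\]
is a chain map, even before specializing. It commutes with transition maps up to homotopy.
\end{itemize}

Thus $F_1$ commutes with the basepoint actions. It commutes with $\tau$, which is induced by a diffeomorphism supported near the knots. It commutes with $\eta$ because the bigons also run from $\theta^+$ to $\theta^-$ in the conjugate diagram. Hence
\begin{equation}\label{eq:handle}
\iota_{\bL}F_1\simeq F_1(\iota_{K_1}|\iota_{K_2}).
\end{equation}

\subsection{The band maps}
Let $B$ be an oriented band joining the two components of $\bL$, and let $\bL(B)$ be the four-based knot obtained by surgery on it. We call $B$ a \emph{$\beta$-band} if its ends lie on the two arcs which run from a type-$\zs$ basepoint to a type-$\ws$ basepoint.

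A triple $(\Sigma,\as,\gs,\bs,\ws,\zs)$, with curves indexed by $0,\dots,g$, is \emph{subordinate} to a $\beta$-band $B$ if the following hold:
\begin{enumerate}
\item With the given basepoints, $(\Sigma,\as,\gs)$ is a diagram for $\bL$ and $(\Sigma,\as,\bs)$ is a diagram for $\bL(B)$.
\item The curves $\gamma_1,\dots,\gamma_g$ bound disks, disjoint from $L\cup B$, which cut the $\beta$-handlebody into a regular neighborhood of the union of $B$ and the two arcs.
\item $|\gamma_i\cap\beta_l|=2\delta_{il}$, and $\beta_i$ is a small translate of $\gamma_i$ for $i\geq1$.
\end{enumerate}
Then $(\Sigma,\gs,\bs,\ws,\zs)$ represents a four-based unknot in $\#^g(S^1\times S^2)$. It has unique generators $\Theta^\ws$ and $\Theta^\zs$ of maximal $\gr_\ws$ and $\gr_\zs$, respectively. Writing $F_{\as,\gs,\bs}$ for the triangle map, we use the following \cite[Section~6]{ZemTQFT}.

\begin{itemize}
\item[(B)] The maps $F_B^\zs=F_{\as,\gs,\bs}(-,\Theta^\ws)$ and $F_B^\ws=F_{\as,\gs,\bs}(-,\Theta^\zs)$ from $C(\bL)$ to $C(\bL(B))$ are chain maps, and up to homotopy they do not depend on the admissible subordinate triple.
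\end{itemize}

In particular, they commute with the maps induced by isotopies of a based link together with a $\beta$-band. The same discussion applies to $\bar\bL$.

\begin{lem}\label{lem:commutators}
For $i=1,2$ we have
\[
\Psi_{q_i}F_B^\zs+F_B^\zs\Psi_{q_i}\simeq F_B^\ws\qquad\text{and}\qquad\Phi_{p_i}F_B^\ws+F_B^\ws\Phi_{p_i}\simeq F_B^\zs.
\]
\end{lem}

\begin{proof}
Write $U_i$ and $V_i$ for the variables of $p_i$ and $q_i$, and consider the unspecialized complex of $(\Sigma,\gs,\bs)$. It has $2^{g+1}$ generators. This is the rank of the hat version of link Floer homology for a four-based unknot in $\#^g(S^1\times S^2)$, so the differential has no constant terms.

Normalize the gradings so that $\Theta^\ws$ and $\Theta^\zs$ lie in degrees $(0,-1)$ and $(-1,0)$. The degree of any other generator is one of these minus $(m,m)$, with $m\geq1$. It follows that $\d\Theta^\ws=\ell\,\Theta^\zs$ and $\d\Theta^\zs=\ell'\,\Theta^\ws$, where $\ell$ is linear in the $V_i$ and $\ell'$ is linear in the $U_i$. Equation~\eqref{eq:curvature} gives $\ell\ell'=(U_1+U_2)(V_1+V_2)$, so $\ell=V_1+V_2$ and $\ell'=U_1+U_2$. The Leibniz rule for triangle maps now gives, before specializing,
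\[
\d F_B^\zs+F_B^\zs\d=(V_1+V_2)F_B^\ws\qquad\text{and}\qquad\d F_B^\ws+F_B^\ws\d=(U_1+U_2)F_B^\zs.
\]
Differentiate these with respect to $V_i$ and $U_i$, respectively, and specialize.
\end{proof}

\section{A Heegaard diagram for connected sums}\label{sec:diagram}

In this section we find a diagram on which a band map from $\bL$ to $K_1\# K_2$ is diagonal.

\subsection{The diagram}
Choose admissible diagrams for $\bK_1$ and $\bK_2$, and attach the tube in the regions containing $q_1$ and $q_2$. Let $\cH=(\Sigma,\as,\bs,\ps,\qs)$ be the resulting diagram for $\bL$. The four quadrants at $\theta^+$ belong, in cyclic order, to the region of $q_1$, a bigon, the region of $q_2$, and the other bigon.

We can therefore choose a disk $\bD\subset\Sigma\setminus\ps$, identified with $\{x\in\mathbb{C}:|x|\leq2\}$, in which
\[
\theta^+=0,\qquad q_1=1,\qquad q_2=-1,
\]
and which meets $\as\cup\bs$ only in the diameters of angles $-\pi/4$ and $\pi/4$, lying on $\alpha_0$ and $\beta_0$ respectively. See Figure~\ref{fig:disk}. The points $q_1'=\sqrt{-1}$ and $q_2'=-\sqrt{-1}$ lie in the two bigons. Put $\qs'=\{q_1',q_2'\}$ and
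\[
\cH'=(\Sigma,\as,\bs,\ps,\qs').
\]
We use the same stretched almost complex structure for $\cH$ and $\cH'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (0,0) circle (2);
\draw[red,thick] (-45:2)--(135:2);
\draw[blue,thick] (225:2)--(45:2);
\draw[dashed,thick] (51:2) .. controls (70:1.9) and (112.5:2.1) .. (112.5:1.3) -- (292.5:1.3) .. controls (292.5:2.1) and (250:1.9) .. (231:2);
\node[red] at (135:2.3) {$\alpha_0$};
\node[blue] at (40:2.3) {$\beta_0$};
\node at (56:2.3) {$\gamma_0$};
\fill (1,0) circle (1.6pt) node[right] {$q_1$};
\fill (-1,0) circle (1.6pt) node[left] {$q_2$};
\draw (0,1) circle (1.6pt) node[right] {$q_1'$};
\draw (0,-1) circle (1.6pt) node[left] {$q_2'$};
\end{tikzpicture}
\caption{\textbf{The disk $\bD$.} The auxiliary curve $\gamma_0$ is perturbed slightly to remove the triple point.}\label{fig:disk}
\end{figure}

\subsection{Inserting a half twist}
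Thicken $\bD$ to a box $E=\bD\times[-1,1]\subset Y$, with the $\beta$-handlebody above $\bD\times\{0\}$, in which the link and the compressing disks are vertical. Thus $L\cap E=\{\pm1\}\times[-1,1]$, oriented upward.

Suppose $f\colon[-1,1]\to\mathbb{R}$ is smooth, vanishes near $-1$, and is identically $0$ or identically $\pi$ near $1$. Let $\bL_f$ be obtained from $\bL$ by replacing the two strands in $E$ with
\[
\{(\pm e^{\sqrt{-1}f(t)},t):t\in[-1,1]\},
\]
keeping a basepoint at height $0$ on each. If $f(1)=f'(1)$, linear interpolation gives a path from $\bL_f$ to $\bL_{f'}$. It is realized by rotating level $t$ of $E$ through the angle $f'(t)-f(t)$, tapering off near the side of $E$. We use these paths to identify $C(\bL_f)$ with $C(\bL_{f'})$, and $C(\bar\bL_f)$ with $C(\bar\bL_{f'})$. By convexity the identifications are mutually compatible, and they commute with $\eta$.

Fix a smooth nondecreasing function $\sigma\colon\mathbb{R}\to[0,\pi]$ with $\sigma(t)=0$ for $t\leq-1/4$ and $\sigma(t)+\sigma(-t)=\pi$. Put
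\[
f_+(t)=\sigma(t-\tfrac12),\qquad f_-(t)=\sigma(t+\tfrac12),\qquad f_*=\tfrac12(f_++f_-).
\]
The knot $\bL_{f_\pm}$ has a half twist at height $\pm1/2$. It is obtained from $\bL$ by surgery on the usual half-twisted band $B_\pm$ at that height, whose core is a horizontal segment. Note that $B_+$ is a $\beta$-band for $\bL$, and $B_-$ is a $\beta$-band for $\bar\bL$. Define
\[
\bK=\bL_{f_+}=\bL(B_+).
\]
The band crosses the connected sum sphere in a single arc, so $\bK$ is the knot $K_1\# K_2$. Its four basepoints occur in the cyclic order $p_1,q_1,p_2,q_2$.

The angle $f_*(t)$ lies in $[0,\pi/2]$ for $t\leq0$ and in $[\pi/2,\pi]$ for $t\geq0$. Hence $\bL_{f_*}$ misses the compressing disks of $\alpha_0$ and $\beta_0$, and it meets $\bD$ in $\qs'$. So $\cH'$ is a diagram for $\bL_{f_*}$, and our identifications give $C(\cH')\simeq C(\bK)$, with $q_1'$ corresponding to $q_1$.

\subsection{The switch map}
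Let $\gs$ be a small Hamiltonian translate of $\bs$, with $|\gamma_i\cap\beta_l|=2\delta_{il}$. We arrange that one point of $\gamma_0\cap\beta_0$ is near $0$ and the other is outside $\bD$. Now turn $\gamma_0$ across $\qs'$, as in Figure~\ref{fig:disk}, until it meets the unit disk in a segment of angle $5\pi/8$. This isotopy avoids $\ps\cup\qs$, and the triple $(\Sigma,\as,\gs,\bs,\ps)$ is admissible.

For a generator $\us$ of $(\Sigma,\as,\bs)$ or $(\Sigma,\gs,\bs)$, put $e(\us)=0$ if its point on $\beta_0$ lies in $\bD$, and $e(\us)=1$ otherwise.

\begin{lem}\label{lem:multiplicity}
Let $\phi$ be a class of disks from $\us$ to $\vs$ on $(\Sigma,\as,\bs)$ or $(\Sigma,\gs,\bs)$, or a class of triangles in $\pi_2(\xs,\us,\vs)$ on $(\Sigma,\as,\gs,\bs)$. Then
\[
n_{\qs'}(\phi)-n_{\qs}(\phi)=e(\vs)-e(\us).
\]
\end{lem}

\begin{proof}
In each case, the part of the boundary of the domain of $\phi$ which lies on $\bs$ is a 1-chain $c$ with $\d c=\us-\vs$. The quarter circle from $q_i$ to $q_i'$ crosses only $\beta_0$, and does so once. Thus $n_{q_i'}(\phi)-n_{q_i}(\phi)$ is the multiplicity of $c$ at the crossing point.

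The two crossing points are the ends of a segment of $\beta_0$, and the two quarter circles turn in the same direction. The sum of the two differences is therefore the net flow of $c$ out of this segment, up to a sign which does not depend on $\phi$. The flow is $e(\vs)-e(\us)$. Testing on a bigon from $\theta^+$ to $\theta^-$ shows that the sign is positive.
\end{proof}

By Lemma~\ref{lem:multiplicity}, the \emph{switch maps}
\[
T\colon C(\cH)\to C(\cH'),\quad\xs\mapsto V^{e(\xs)}\xs,\qquad\qquad\bar T\colon C(\bar\cH)\to C(\bar\cH'),\quad\xs\mapsto U^{e(\xs)}\xs
\]
are homogeneous chain maps. Clearly $\eta T=\bar T\eta$.

\begin{prop}\label{prop:switch}
Under the above identifications, $T\simeq F_{B_+}^\zs$ and $\bar T\simeq F_{B_-}^\ws$.
\end{prop}

\begin{proof}
Let $\Theta$ be the top generator of $(\Sigma,\gs,\bs,\ps)$. The two bigons between $\gamma_0$ and $\beta_0$ start at $\Theta$. Each contains one point of $\qs'$ and no point of $\qs$, so Lemma~\ref{lem:multiplicity} gives $e(\Theta)=0$.

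Count the holomorphic triangles on $(\Sigma,\as,\gs,\bs)$ with a corner at $\Theta$ in two ways. Let $F$ weight them by $U^{n_\ps}V^{n_\qs}$, and let $F'$ weight them by $U^{n_\ps}V^{n_{\qs'}}$. Lemma~\ref{lem:multiplicity} says that
\[
F'(\xs)=T(F(\xs))
\]
for every generator $\xs$ of $(\Sigma,\as,\gs)$. By (N), the map $F$ is a transition map between two diagrams for $\bL$. It remains to recognize $F'$ as the band map.

Let $h=f_*-f_+$. It vanishes near $\pm1$, takes values in $[0,\pi/2]$, and has $h(0)=\pi/2$. The links $\bL_{sh}$, for $s\in[0,1]$, miss the compressing disks of $\as$ and $\gs$, which lie at angles $3\pi/4$ and $5\pi/8$. Hence $(\Sigma,\as,\gs,\ps,\qs')$ is a diagram for $\bL_h$, and the identification of $C(\bL)$ with $C(\bL_h)$ is the identity on the generators of $(\Sigma,\as,\gs)$.

Rotating the levels of $E$ by $h$ takes $\bL$ to $\bL_h$, takes $B_+$ to a band $B'$, and takes $\bK$ to $\bL_h(B')=\bL_{f_*}$. The triple $(\Sigma,\as,\gs,\bs,\ps,\qs')$ is subordinate to $B'$. Indeed, we have already checked conditions (1) and (3). For (2), the disks of $\gamma_1,\dots,\gamma_g$ miss $E$ and cut the $\beta$-handlebody into a ball. In this ball the two arcs of $\bL_h$ are unknotted and are separated by the disk of $\gamma_0$. The core of $B'$ crosses that disk once, and can be pushed down along the two strands into $\Sigma$. So the ball is a regular neighborhood of the arcs and the band.

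Since $\gr_\ws$ depends only on $\ps$, we have $\Theta=\Theta^\ws$ for this triple. Thus $F'=F_{B'}^\zs$, which is identified with $F_{B_+}^\zs$ by (B). This proves the first statement.

For the second, turn the box over by $(x,t)\mapsto(\bar x,-t)$. This exchanges the two half boxes and the two diameters. It also exchanges $\bL_{f_+}$ with $\bL_{f_-}$ and $B_+$ with $B_-$, while preserving $\bL_{f_*}$ and our identifications. In the new coordinates, $\bar\cH$ and $B_-$ are in the position previously occupied by $\cH$ and $B_+$. The only difference is that the basepoints in $\bD$ have type $\ws$, so the strands point downward. The argument above applies with $(\ws,U)$ and $(\zs,V)$ interchanged.
\end{proof}

\section{Connected sums with four basepoints}\label{sec:four}

In this section we describe the complex of $\bK$ and its conjugation map. Write
\[
D=C(\bK_1)\otimes_RC(\bK_2),\qquad\iota=\iota_{K_1}|\iota_{K_2},
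\]
and regard $\Phi_i$ and $\Psi_i$ as commuting with the other tensor factor, so that they are endomorphisms of $D$. Write also
\[
P=C(\bK),\qquad j=\iota_\bK,\qquad a=\Phi_{p_2},\qquad b=\Psi_{q_1},
\]
where $a$ and $b$ act on $P$. Since $p_2$ follows $q_1$ on $\bK$, Equations~\eqref{eq:square} and \eqref{eq:next} give
\begin{equation}\label{eq:formal}
a^2\simeq0,\qquad jb\simeq aj,\qquad\iota\Psi_1\simeq\Phi_1\iota,\qquad\iota\Phi_2\simeq\Psi_2\iota.
\end{equation}
Define chain maps $Z,W\colon D\to P$ by
\[
Z=F_{B_+}^\zs\circ F_1\qquad\text{and}\qquad W=F_{B_+}^\ws\circ F_1.
\]
As $F_1$ commutes with the basepoint actions, Lemma~\ref{lem:commutators} gives
\begin{equation}\label{eq:ZW}
W\simeq bZ+Z\Psi_1\qquad\text{and}\qquad aW\simeq Z+W\Phi_2.
\end{equation}

\begin{prop}\label{prop:kunneth}
The map $(Z,W)\colon D\oplus D\to P$ is a chain homotopy equivalence.
\end{prop}

\begin{proof}
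We compute on $\cH'$. As a module, $C(\cH')=D_+\oplus D_-$, where $D_\pm\cong D$ is spanned by the generators containing $\theta^\pm$. By Proposition~\ref{prop:switch}, the map $Z$ is represented by $Z_0=TF_1$, which is the inclusion of $D_+$. By \eqref{eq:ZW}, the map $W$ is represented by $W_0=\Psi_{q_1'}Z_0+Z_0\Psi_1$.

We claim that the $D_-$ component of $W_0$ is the identity modulo $V$. This component, modulo $V$, counts index one disks $\phi$ from $D_+$ to $D_-$ with $n_{q_1'}(\phi)=1$ and $n_{q_2'}(\phi)=0$. By Lemma~\ref{lem:multiplicity}, such a disk has $n_\qs(\phi)=0$. Its domain is therefore the disjoint union of the bigon containing $q_1'$ and a domain away from the tube. The latter must be zero. Otherwise, in the cylindrical formulation \cite{Lip}, the two parts of the curve could be translated independently, which is impossible in index one. The bigon has a unique representative modulo 2, and the claim follows.

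Modulo $V$, the matrix of $(Z_0,W_0)$ is thus triangular with ones on the diagonal. The maps $Z_0$ and $W_0$ are homogeneous, so the determinant of this matrix over $R$ is a homogeneous polynomial. Being $1$ modulo $V$, it equals $1$. Hence $(Z_0,W_0)$ is an isomorphism of complexes.
\end{proof}

\begin{prop}\label{prop:conjugation}
We have $jZ\simeq W\iota$.
\end{prop}

\begin{proof}
Since $\eta T=\bar T\eta$, Proposition~\ref{prop:switch} gives
\[
\eta\,F_{B_+}^\zs\simeq F_{B_-}^\ws\,\eta.
\]

Now move the pair $(\bar\bL,B_-)$ to the pair $(\bL,B_+)$, keeping the link $L$ fixed, as follows. Raise the band from height $-1/2$ to height $1/2$. Move the basepoint at $q_i$ forward to $p_i$, staying ahead of the band. Move the basepoint at $p_i$ forward to $q_i$, entering $E$ from below and staying behind the band. The band is a $\beta$-band throughout, and the map induced on the link is $\tau\colon C(\bar\bL)\to C(\bL)$.

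The surgered knots form a path from $\bar\bL_{f_-}$ to $\bK$. Identify each of the underlying knots with that of $\bK$ by rotating the levels of $E$. The path then starts at $\bar\bK$, and each of the four basepoints advances to the next one. So the map induced on the surgered knots is $\tau\colon C(\bar\bK)\to C(\bK)$. By (B),
\[
\tau\,F_{B_-}^\ws\simeq F_{B_+}^\ws\,\tau.
\]
Combining these two relations with \eqref{eq:handle}, we obtain
\[
jZ=\tau\eta F_{B_+}^\zs F_1\simeq F_{B_+}^\ws\tau\eta F_1\simeq W\iota.\qedhere
\]
\end{proof}

\section{Proof of the connected sum formula}\label{sec:proof}

The rest of the argument is formal. Call a chain map $k\colon X\to P$ a \emph{kernel of $a$} if $ak\simeq0$, and every chain map $f$ into $P$ with $af\simeq0$ factors through $k$ up to homotopy, by a map which is unique up to homotopy. Any two kernels differ by a homotopy equivalence of their domains.

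\begin{prop}\label{prop:kernel}
The map $k=aW\colon D\to P$ is a kernel of $a$. It has a left homotopy inverse, and
\[
aj\,k\simeq k\,(\id+\Phi_1\Psi_2)\,\iota.
\]
\end{prop}

\begin{proof}
By \eqref{eq:ZW} we have $k\simeq Z+W\Phi_2$. Proposition~\ref{prop:kunneth} then shows that $(k,W)\colon D\oplus D\to P$ is a homotopy equivalence. In particular $k$ has a left homotopy inverse, and any chain map into $P$ can be written as $f\simeq kf_1+Wf_2$, uniquely up to homotopy. Since $ak=a^2W\simeq0$, we have $af\simeq kf_2$. This vanishes exactly when $f_2\simeq0$, so $k$ is a kernel of $a$.

Using Proposition~\ref{prop:conjugation} and Equations~\eqref{eq:formal} and \eqref{eq:ZW}, we compute
\begin{align*}
ajZ&\simeq aW\iota=k\iota,\\
ajW&\simeq ajbZ+ajZ\Psi_1\simeq a^2jZ+k\iota\Psi_1\simeq k\Phi_1\iota.
\end{align*}
Therefore
\[
ajk\simeq ajZ+ajW\Phi_2\simeq k\iota+k\Phi_1\iota\Phi_2\simeq k(\id+\Phi_1\Psi_2)\iota.\qedhere
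\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the complex of the doubly based knot $\bK_1\#\bK_2$. Apply Proposition~\ref{prop:kernel} to the pair $(\bK_1,\bK_2)$, and again to the pair consisting of $\bK_1\#\bK_2$ and the doubly based unknot $O\subset S^3$. In both cases the four-based knot is $K_1\# K_2\subset Y_1\# Y_2$. After rotating the knot along itself, we may identify the two by a diffeomorphism which matches the basepoints, including $p_2$. This identifies the two triples $(P,a,j)$.

The complex of $O$ is $R$, with zero differential. Its basepoint actions vanish, and $\iota_O$ is the skew-linear map fixing $1$. We therefore obtain two kernels $k\colon D\to P$ and $k'\colon C\to P$ of $a$, which satisfy
\[
ajk\simeq k(\id+\Phi_1\Psi_2)\iota\qquad\text{and}\qquad ajk'\simeq k'\iota_{K_1\# K_2}.
\]
Let $G_1\colon D\to C$ be the homotopy equivalence with $k'G_1\simeq k$. Then
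\[
k'\,\iota_{K_1\# K_2}\,G_1\simeq ajk'G_1\simeq ajk\simeq k'\,G_1(\id+\Phi_1\Psi_2)\iota.
\]
Composing with a left homotopy inverse of $k'$ gives
\[
\iota_{K_1\# K_2}\,G_1\simeq G_1(\id|\id+\Phi_1|\Psi_2)(\iota_{K_1}|\iota_{K_2}).
\]
To obtain $G_2$, apply this result to the pair $(\bK_2,\bK_1)$, whose connected sum is the same knot, and transpose the tensor factors. Inverting $U$ and $V$ completes the proof.
\end{proof}

\begin{rem}
Every map above is homogeneous, so $G_1$ and $G_2$ respect the relative bigrading. For knots in $S^3$ they preserve the absolute bigrading as well. Indeed, $\gr_\ws$ and $\gr_\zs$ are normalized by requiring the homology at $V=1$ and at $U=1$, respectively, to be generated in degree zero, and this condition passes to tensor products.
\end{rem}

\end{document}
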